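# Soundness of Relational Pre-Expectations by a Telescoping Sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sensitivity of a probabilistic program can be measured by the Kantorovich distance between the outputs of two runs. Aguirre, Barthe, Hsu, Kaminski, Katoen and Matheja bound this distance with a relational pre-expectation calculus. We give a short, self-contained proof of their soundness theorem. It covers infinite-valued expectations, infinitely supported sampling and programs that may diverge. The proof runs programs on distributions and compares two Kantorovich distances directly. Sequential composition then follows by transitivity, and loops follow by telescoping a sequence of numbers. The bound needs no compactness, duality or optimal couplings. A diagonal argument at the very end produces a coupling that witnesses it. As an extension, we remove the finite-support hypothesis from the continuity theorem for the calculus.

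## 1 Introduction

A *sensitivity bound* limits how far apart the outputs of a program can be, given its two inputs. The outputs of a probabilistic program are distributions. To compare them, one fixes a cost $\mathcal E$ on pairs of states and takes the *Kantorovich distance* $\mathcal E^\#$, the infimum of the expected cost over all couplings.

Aguirre et al. [1] define a function $\widetilde{rpe}(c,\mathcal E)$ of two input states by recursion on the program $c$. Their main theorem states that this calculus is sound:

$$\mathcal E^\#([\![c]\!]s,[\![c]\!]t)\ \le\ \widetilde{rpe}(c,\mathcal E)(s,t),$$

with a coupling as witness whenever the right side is finite. Their analyses of stochastic gradient descent, reinforcement learning and card shuffling rest on this theorem.

**Approach.** We prove the corresponding inequality for input *distributions*:

$$\mathcal E^\#([\![c]\!]\mu,[\![c]\!]\nu)\ \le\ \widetilde{rpe}(c,\mathcal E)^\#(\mu,\nu).$$

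The induction uses two facts. Couplings can be added, and a coupling under which two guards agree can be split along the guard.

*Why take distributions as inputs?* Both sides of the inequality now have the same form, so bounds for consecutive commands chain together. For a loop with invariant $\mathcal I$, we run the two executions separately and track the $\mathcal I^\#$-distance between them. Each iteration lowers this number by at least the $\mathcal E^\#$-distance between the parts that exit. Summing over iterations gives the result.

*What becomes unnecessary?* The proof in [1] carries a witness coupling through the induction. Sampling requires an optimal coupling, and sequencing requires composing couplings and computing their marginals. Loops require two further inductions over the finite unrollings, a convergence theorem for couplings with varying marginals, and Fatou's lemma. None of these steps occurs in our induction. Soundness proofs for related logics avoid the convergence theorem by constructing a coupled execution of the loop and verifying its marginals (§5). We do not need that construction either.

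**Contributions and outline.** After fixing notation (§2), we give two results.

- We prove soundness in full, including the existence of a witness, without using any result of [1] (§3).
- We show that the calculus is continuous for all programs. This was proved in [1] for finitely supported sampling and left open in general (§4).

We then discuss related work (§5) and conclude (§6).

## 2 Mathematical Preliminaries

### 2.1 Sub-distributions

A *sub-distribution* on a set $X$ is a map $\mu\colon X\to[0,1]$ with countable support and total mass at most $1$. The set $X$ itself may be uncountable. We write $\delta_x$ for the point mass at $x$. For $f\colon X\to[0,\infty]$ we put $\mathbb E_\mu[f]=\sum_x\mu(x)f(x)$, where $0\cdot\infty=0$. All series below have non-negative terms and may be rearranged freely.

### 2.2 Programs and their semantics

Programs are written in pWhile:

$$c ::= \mathbf{skip}\mid x\leftarrow e\mid x\xleftarrow{\$}d\mid c;c\mid \mathbf{if}\ e\ \mathbf{then}\ c\ \mathbf{else}\ c\mid\mathbf{while}\ e\ \mathbf{do}\ c .$$

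Here $d$ is a discrete distribution, which may depend on the state. We call the first three commands *atomic*. A program maps a state $s$ to a sub-distribution $[\![c]\!]s$ on states. It acts on sub-distributions by $[\![c]\!]\mu=\sum_s\mu(s)\,[\![c]\!]s$.

Let $\mu|_e$ agree with $\mu$ on the states satisfying $e$ and vanish elsewhere. The semantics satisfies Kozen's equations [10]:

$$[\![c;c']\!]\mu=[\![c']\!]([\![c]\!]\mu),\tag{1}$$

$$[\![\mathbf{if}\ e\ \mathbf{then}\ c\ \mathbf{else}\ c']\!]\mu=[\![c]\!](\mu|_e)+[\![c']\!](\mu|_{\neg e}),\tag{2}$$

$$[\![\mathbf{while}\ e\ \mathbf{do}\ c]\!]\mu=\sum_{n\ge0}\mu_n|_{\neg e},\qquad\text{where }\mu_0=\mu,\quad\mu_{n+1}=[\![c]\!](\mu_n|_e).\tag{3}$$

The $n$-th term of (3) is the mass that leaves the loop after exactly $n$ iterations. Appendix A checks these equations against the definition used in [1].

### 2.3 The Kantorovich distance

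A *relational expectation* is any map $\mathcal E$ from pairs of states to $[0,\infty]$. These maps form a complete lattice under the pointwise order.

**Definition 1 (Kantorovich distance).** A *coupling* of $\mu$ and $\nu$ is a sub-distribution $\gamma$ on pairs such that $\sum_t\gamma(s,t)=\mu(s)$ for all $s$ and $\sum_s\gamma(s,t)=\nu(t)$ for all $t$. Let $\Gamma(\mu,\nu)$ be the set of couplings, and put

$$\mathcal E^\#(\mu,\nu)=\inf_{\gamma\in\Gamma(\mu,\nu)}\mathbb E_\gamma[\mathcal E],\qquad\inf\emptyset=\infty .$$

No metric axioms are assumed. Two point masses have exactly one coupling, so

$$\mathcal E^\#(\delta_s,\delta_t)=\mathcal E(s,t).\tag{4}$$

## 3 Proving soundness with a telescoping sum

### 3.1 The calculus and its soundness theorem

For a guard $e$ and relational expectations $\mathcal F,\mathcal G$, abbreviate

$$\mathsf{sync}_e(\mathcal F,\mathcal G)(s,t)=\begin{cases}\mathcal F(s,t)&\text{if $e$ holds in both $s$ and $t$,}\\ \mathcal G(s,t)&\text{if $e$ holds in neither,}\\ \infty&\text{otherwise.}\end{cases}$$

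In this notation, the calculus of [1] is:

$$\begin{aligned}
\widetilde{rpe}(\mathbf{skip},\mathcal E)&=\mathcal E\\
\widetilde{rpe}(x\leftarrow e,\mathcal E)(s,t)&=\mathcal E\big(s[x\mapsto s(e)],\,t[x\mapsto t(e)]\big)\\
\widetilde{rpe}(x\xleftarrow{\$}d,\mathcal E)(s,t)&=\mathcal E^\#\big([\![x\xleftarrow{\$}d]\!]s,\,[\![x\xleftarrow{\$}d]\!]t\big)\\
\widetilde{rpe}(c;c',\mathcal E)&=\widetilde{rpe}\big(c,\widetilde{rpe}(c',\mathcal E)\big)\\
\widetilde{rpe}(\mathbf{if}\ e\ \mathbf{then}\ c\ \mathbf{else}\ c',\mathcal E)&=\mathsf{sync}_e\big(\widetilde{rpe}(c,\mathcal E),\widetilde{rpe}(c',\mathcal E)\big)\\
\widetilde{rpe}(\mathbf{while}\ e\ \mathbf{do}\ c,\mathcal E)&=\operatorname{lfp}\Phi_{\mathcal E},\quad\text{where }\Phi_{\mathcal E}(X)=\mathsf{sync}_e\big(\widetilde{rpe}(c,X),\mathcal E\big).
\end{aligned}$$

The least fixed point exists by the Knaster–Tarski theorem, because each clause is inductively monotone in $\mathcal E$. For the loop clause, $\mathcal E\le\mathcal E'$ makes $\operatorname{lfp}\Phi_{\mathcal E'}$ a pre-fixed point of $\Phi_{\mathcal E}$, so it lies above $\operatorname{lfp}\Phi_{\mathcal E}$.

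**Theorem 1 (Soundness).** *For every program $c$, relational expectation $\mathcal E$ and states $s,t$,*

$$\mathcal E^\#([\![c]\!]s,[\![c]\!]t)\le\widetilde{rpe}(c,\mathcal E)(s,t).$$

*If the right side is finite, then some $\gamma\in\Gamma([\![c]\!]s,[\![c]\!]t)$ satisfies $\mathbb E_\gamma[\mathcal E]\le\widetilde{rpe}(c,\mathcal E)(s,t)$.*

### 3.2 Adding and splitting couplings

**Lemma 1 (Adding).** *Let $\mu=\sum_ja_j\mu_j$ and $\nu=\sum_ja_j\nu_j$ be sub-distributions, written as countable combinations of sub-distributions with weights $a_j>0$. Then*

$$\mathcal E^\#(\mu,\nu)\le\sum_ja_j\,\mathcal E^\#(\mu_j,\nu_j).$$

*Proof.* Assume the right side is finite, number the indices $j=1,2,\dots$, and let $\varepsilon>0$. Choose $\gamma_j\in\Gamma(\mu_j,\nu_j)$ with $\mathbb E_{\gamma_j}[\mathcal E]\le\mathcal E^\#(\mu_j,\nu_j)+\varepsilon2^{-j}/a_j$. Then $\sum_ja_j\gamma_j$ couples $\mu$ and $\nu$, and its expected cost exceeds the right side by at most $\varepsilon$. ∎

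**Lemma 2 (Splitting).** *For all $\mathcal F,\mathcal G,e,\mu,\nu$,*

$$\mathcal F^\#(\mu|_e,\nu|_e)+\mathcal G^\#(\mu|_{\neg e},\nu|_{\neg e})\le\mathsf{sync}_e(\mathcal F,\mathcal G)^\#(\mu,\nu).$$

*Proof.* Let $\gamma\in\Gamma(\mu,\nu)$ have $\mathbb E_\gamma[\mathsf{sync}_e(\mathcal F,\mathcal G)]<\infty$. Then $\gamma$ gives no mass to pairs that disagree on $e$. Hence its restriction $\gamma^+$ to the pairs where $e$ holds couples $\mu|_e$ with $\nu|_e$, and the remainder $\gamma^-$ couples $\mu|_{\neg e}$ with $\nu|_{\neg e}$. The left side is therefore at most

$$\mathbb E_{\gamma^+}[\mathcal F]+\mathbb E_{\gamma^-}[\mathcal G]=\mathbb E_\gamma[\mathsf{sync}_e(\mathcal F,\mathcal G)].$$

Take the infimum over $\gamma$. ∎

### 3.3 Bounding the distance between outputs

**Theorem 2 (Soundness on distributions).** *For all $c$, $\mathcal E$ and sub-distributions $\mu,\nu$,*

$$\mathcal E^\#([\![c]\!]\mu,[\![c]\!]\nu)\le\widetilde{rpe}(c,\mathcal E)^\#(\mu,\nu).$$

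*Proof.* We use induction on the program, for all $\mathcal E,\mu,\nu$ at once. Write $L$ for the left side.

*Atomic commands.* Here $\widetilde{rpe}(c,\mathcal E)(s,t)=\mathcal E^\#([\![c]\!]s,[\![c]\!]t)$. This is the definition for sampling, and it follows from (4) for the other two commands. For any $\gamma\in\Gamma(\mu,\nu)$,

$$[\![c]\!]\mu=\sum_{s,t}\gamma(s,t)\,[\![c]\!]s,\qquad[\![c]\!]\nu=\sum_{s,t}\gamma(s,t)\,[\![c]\!]t .$$

Lemma 1 gives $L\le\mathbb E_\gamma[\widetilde{rpe}(c,\mathcal E)]$. Take the infimum over $\gamma$.

*Sequence $c;c'$.* By (1) and the induction hypotheses for $c'$ and $c$,

$$L\le\widetilde{rpe}(c',\mathcal E)^\#([\![c]\!]\mu,[\![c]\!]\nu)\le\widetilde{rpe}\big(c,\widetilde{rpe}(c',\mathcal E)\big)^\#(\mu,\nu).$$

*Conditional $\mathbf{if}\ e\ \mathbf{then}\ c\ \mathbf{else}\ c'$.* By (2), Lemma 1 and the induction hypotheses,

$$L\le\widetilde{rpe}(c,\mathcal E)^\#(\mu|_e,\nu|_e)+\widetilde{rpe}(c',\mathcal E)^\#(\mu|_{\neg e},\nu|_{\neg e}).$$

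Now apply Lemma 2.

*Loop $\mathbf{while}\ e\ \mathbf{do}\ c$.* Let $\mathcal I=\operatorname{lfp}\Phi_{\mathcal E}$, so that $\mathcal I=\mathsf{sync}_e(\widetilde{rpe}(c,\mathcal I),\mathcal E)$. Define $\mu_n$ and $\nu_n$ as in (3). The induction hypothesis for the body, applied to $\mathcal I$, gives

$$\mathcal I^\#(\mu_{n+1},\nu_{n+1})\le\widetilde{rpe}(c,\mathcal I)^\#(\mu_n|_e,\nu_n|_e).$$

By Lemma 2, it follows that

$$\mathcal I^\#(\mu_{n+1},\nu_{n+1})+\mathcal E^\#(\mu_n|_{\neg e},\nu_n|_{\neg e})\ \le\ \mathcal I^\#(\mu_n,\nu_n).\tag{5}$$

Chaining (5) for $n<N$ bounds $\sum_{n<N}\mathcal E^\#(\mu_n|_{\neg e},\nu_n|_{\neg e})$ by $\mathcal I^\#(\mu,\nu)$. Nothing is subtracted, so infinite values cause no difficulty. By (3) and Lemma 1,

$$L\le\sum_{n\ge0}\mathcal E^\#(\mu_n|_{\neg e},\nu_n|_{\neg e})\le\mathcal I^\#(\mu,\nu).\qquad∎$$

### 3.4 Obtaining a witness

It remains to show that the infimum in Definition 1 is attained. This classical fact does not involve programs, and its discrete case has a short proof.

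**Lemma 3.** *Every sequence $(\gamma_n)$ in $\Gamma(\mu,\nu)$ has a subsequence that converges pointwise to an element of $\Gamma(\mu,\nu)$.*

*Proof.* The $\gamma_n$ take values in $[0,1]$ and vanish outside the countable set $\operatorname{supp}\mu\times\operatorname{supp}\nu$. A diagonal subsequence therefore converges pointwise. Since $\gamma_n(s,t)\le\nu(t)$ and $\nu$ is summable, dominated convergence carries the identity $\sum_t\gamma_n(s,t)=\mu(s)$ to the limit. The other marginal is symmetric. ∎

*Proof of Theorem 1.* By (4), the inequality is Theorem 2 with $\mu=\delta_s$ and $\nu=\delta_t$.

Suppose its right side is finite. Choose couplings $\gamma_n$ of $[\![c]\!]s$ and $[\![c]\!]t$ whose expected costs tend to the infimum. By Lemma 3 we may assume that they converge pointwise to a coupling $\gamma$. Every pair $z$ satisfies $\gamma(z)\mathcal E(z)\le\liminf_n\gamma_n(z)\mathcal E(z)$: the left side is $0$ if $\gamma(z)=0$, and equality holds otherwise. Fatou's lemma for series gives

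$$\mathbb E_\gamma[\mathcal E]\le\liminf_n\mathbb E_{\gamma_n}[\mathcal E]=\mathcal E^\#([\![c]\!]s,[\![c]\!]t)\le\widetilde{rpe}(c,\mathcal E)(s,t).\qquad∎$$

*Remark (Divergence).* No termination hypothesis was used. Mass that never leaves a loop appears in no term of (3). When the bound is finite, (5) forces the two runs to release equal mass at every iteration.

*Remark (Sums vs. limits).* One could instead bound the distance between finite unrollings and pass to the limit, as in [1]. That route needs $\mathcal E^\#$ to be lower semicontinuous along increasing sequences. Unlike Lemmas 1 and 2, whose proofs apply to general measures and measurable costs, this property can fail outside the discrete setting.

The following example is from [8, Example 1.1], where it is credited to Kellerer [9]. On $[0,1]$, let $\mathcal E(x,y)$ be $0$, $1$ or $\infty$ according as $y<x$, $y=x$ or $y>x$. The restrictions of Lebesgue measure $\lambda$ to $[1/n,1]$ and $[0,1-1/n]$ are at distance $0$, by a shift, and both increase to $\lambda$. Yet $\mathcal E^\#(\lambda,\lambda)=1$, since $y\le x$ and equal means force $y=x$ almost surely. Writing the loop as a sum removes the need for semicontinuity.

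## 4 Extension: Continuity without Finite Support

Soundness does not rely on continuity of the calculus. However, Lemma 3 yields continuity as well, with no restriction on the supports of the primitive distributions.

**Theorem 3 (Continuity).** *Let $\mathcal E_1\le\mathcal E_2\le\cdots$ have pointwise supremum $\mathcal E$. For every program $c$,*

$$\widetilde{rpe}(c,\mathcal E)=\sup_n\widetilde{rpe}(c,\mathcal E_n).$$

*Proof sketch.* Repeating the argument of §3.4 with a varying cost gives $\mathcal E^\#=\sup_n\mathcal E_n^\#$, a familiar fact in optimal transport. This settles the atomic commands, and the remaining clauses preserve continuity. Appendix B gives the complete proof.

## 5 Related work

*Couplings for probabilistic programs.* The calculus and Theorem 1 are due to Aguirre et al. [1]. Their treatment of sequencing is the composition of expectation couplings found in the earlier logic $\mathbb E$pRHL [3]. Barthe, Grégoire, Hsu and Strub [6] realize a coupling as a product program, and identify the marginals of a product loop by induction over its unrollings.

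Two later logics have soundness statements that differ from Theorem 1. The logic eRHL [2] uses $\star$-couplings, which exist even when the two termination probabilities differ. The core probabilistic logic of Barthe et al. [4] is justified by Kantorovich duality and assumes almost sure termination.

*Relational logics for quantum programs.* The arguments closest to ours come from this area [5, 7, 11, 12]. Judgments there quantify over joint input states, the analogue of coupled input distributions, and a loop denotes a sum over exit times. Unruh's proof of the joint loop rule [12] applies the premise repeatedly to obtain a sequence of joint states. Barthe, Gao, Wang and Zhou [5] treat quantitative loops in a similar way and verify the marginals of their sequence by induction.

Distributional inputs and summation over exit times are thus not new. Our change is to take the infimum over couplings on *both* sides of the induction hypothesis. The sequences $\mu_n$ and $\nu_n$ in (5) are then determined by the two separate runs. There are no joint states to choose recursively and no marginals to track across iterations. The sampling case needs no optimizer either.

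*Optimal transport.* Lemma 1 is the countable form of convexity of the transport cost, and Lemma 2 is an elementary restriction argument. Section 3.4 is the discrete case of the standard existence proof for optimal couplings. See Villani [13, Chapter 4] for the general theory.

## 6 Conclusion

Stated for input distributions, soundness of the relational pre-expectation calculus follows from adding and splitting couplings. Loops reduce to the one-step inequality (5), and compactness serves only to turn the final infimum into a minimum.

Continuous sampling is a natural next case, since the arguments for sequences, conditionals and loops do not use discreteness. The atomic case and the measurability of $\widetilde{rpe}$ would need further work, and we claim no result in that setting.

## A Program semantics

The semantics in [1] is given state by state. The atomic commands denote

$$[\![\mathbf{skip}]\!]s=\delta_s,\qquad[\![x\leftarrow e]\!]s=\delta_{s[x\mapsto s(e)]},\qquad[\![x\xleftarrow{\$}d]\!]s=\sum_v s(d)(v)\,\delta_{s[x\mapsto v]},$$

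where $s(e)$ and $s(d)$ are the values of $e$ and $d$ in $s$. A sequence denotes $[\![c;c']\!]s=[\![c']\!]([\![c]\!]s)$, and a conditional denotes the branch selected by $s(e)$. Multiplying by $\mu(s)$ and summing over $s$ gives (1) and (2).

A loop denotes $\sup_N[\![w_N]\!]s$, where $[\![w_0]\!]s=0$ and $w_{N+1}=\mathbf{if}\ e\ \mathbf{then}\ (c;w_N)\ \mathbf{else}\ \mathbf{skip}$. By (1) and (2),

$$[\![w_{N+1}]\!]\mu_n=\mu_n|_{\neg e}+[\![w_N]\!]\mu_{n+1}.$$

Hence $[\![w_N]\!]\mu=\sum_{n<N}\mu_n|_{\neg e}$, and monotone convergence gives (3).

## B Continuity: Omitted proof

*Proof of Theorem 3.* Monotonicity gives "$\ge$". We prove "$\le$" by induction on the program, for all increasing sequences at once.

*Atomic commands.* It suffices to show $\mathcal E^\#(\mu,\nu)\le r$ whenever $r=\sup_n\mathcal E_n^\#(\mu,\nu)$ is finite. Choose $\gamma_n\in\Gamma(\mu,\nu)$ with $\mathbb E_{\gamma_n}[\mathcal E_n]\le r+1/n$. By Lemma 3, a subsequence converges pointwise to some $\gamma\in\Gamma(\mu,\nu)$. Along it, $\gamma(z)\mathcal E(z)\le\liminf_n\gamma_n(z)\mathcal E_n(z)$ for every pair $z$, by the same case distinction as in §3.4. Fatou's lemma gives $\mathbb E_\gamma[\mathcal E]\le r$.

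*Sequence.* Apply the hypothesis for $c'$ to $(\mathcal E_n)$. Then apply the hypothesis for $c$ to the increasing sequence $(\widetilde{rpe}(c',\mathcal E_n))$.

*Conditional.* By inspection of its three cases, $\mathsf{sync}_e$ commutes with suprema of increasing sequences taken in both arguments. The hypotheses for the two branches finish this case.

*Loop.* The expectations $\mathcal I_n=\operatorname{lfp}\Phi_{\mathcal E_n}$ increase to some $\mathcal J$. By the hypothesis for the body and the same property of $\mathsf{sync}_e$,

$$\Phi_{\mathcal E}(\mathcal J)=\sup_n\Phi_{\mathcal E_n}(\mathcal I_n)=\sup_n\mathcal I_n=\mathcal J .$$

Thus $\mathcal J$ is a fixed point of $\Phi_{\mathcal E}$, and $\operatorname{lfp}\Phi_{\mathcal E}\le\mathcal J$. ∎
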